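\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{mthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ox}{\mathcal{O}_X}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dbx}{D^{\rm b}(X)}
\newcommand{\cohab}{\cA^{\alpha,\beta}}
\newcommand{\nuab}{\nu_{\alpha,\beta}}
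\newcommand{\rab}{\rho_{\alpha,\beta}}
\newcommand{\labs}{\lambda_{\alpha,\beta,s}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title[Convexity and asymptotics on threefolds]{Convexity and asymptotics for Bridgeland stability conditions on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jardim and Maciocia proved that, for the Bayer--Macr\`i--Toda stability conditions on a threefold of Picard rank $1$ with parameter $s\ge1/3$, the objects of non-zero rank which are asymptotically (semi)stable along an unbounded $\Theta^-$- or $\Theta^+$-curve are the Gieseker (semi)stable sheaves or their duals. We give a short proof of this theorem. Following Li, we record a stability condition by a cubic polynomial. We check stability far out along rays in a plane of cubics, and then reach all the required stability conditions by a single convex interpolation. No analysis of walls is needed, and the proof works for every $s>0$.
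\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To study a moduli space of sheaves by varying a Bridgeland stability condition \cite{B07}, one first has to find the stability conditions which detect Gieseker stability. On a surface they are found in the large volume limit; see \cite[Section 14]{B08} for K3 surfaces. The comparison is manageable there because the heart is a single tilt of the category of coherent sheaves, so that a sub-object of a sheaf is again a sheaf.

On a threefold $X$, the construction of Bayer, Macr\`i and Toda \cite{BMT} uses two tilts. When their generalized Bogomolov--Gieseker inequality holds, it produces a heart $\cohab$ and a slope $\labs$ for each point $(\alpha,\beta)$ of $\HH=\R^+\times\R$ and each $s>0$. A sub-object of a sheaf in $\cohab$ can now be a complex, and the collection of sub-objects changes with $(\alpha,\beta)$. Comparing the slopes of two fixed objects at infinity is therefore not enough to prove stability.

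Jardim and Maciocia overcame this difficulty in \cite{JM}. They call an object \emph{asymptotically $\labs$-(semi)stable} along a path $\gamma$ in $\HH$ if it is $\lambda_{\gamma(t),s}$-(semi)stable for all sufficiently large $t$. Their principal result, \cite[Main Theorem 3]{JM}, identifies these objects when $s\ge1/3$ and $\gamma$ is an unbounded $\Theta^\pm$-curve (see Definition~\ref{def:theta}). Our goal is a simpler proof, which gives the following stronger statement. As in \cite{JM}, $X$ is a smooth projective threefold over an algebraically closed field of characteristic $0$, with $\Pic(X)=\Z$, on which the inequality \eqref{eq:BMT} holds. We write $E^\vee:=R\mathcal{H}om(E,\ox)[2]$.

\begin{mthm}
Let $E\in\dbx$ satisfy $\ch_0(E)\ne0$. There is a constant $C=C(E)$ such that the following hold for all $(\alpha,\beta)\in\HH$ and all $s>0$.
\begin{enumerate}
\item If $\beta+\alpha<-C$, then $E$ is $\labs$-(semi)stable if and only if $E$ is a Gieseker (semi)stable sheaf.
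\item If $\beta-\alpha>C$, then $E$ is $\labs$-(semi)stable if and only if $E^\vee$ is a Gieseker (semi)stable sheaf.
\end{enumerate}
In particular, for every $s>0$, the object $E$ is asymptotically $\labs$-(semi)stable along an unbounded $\Theta^-$-curve (respectively, $\Theta^+$-curve) if and only if $E$ (respectively, $E^\vee$) is a Gieseker (semi)stable sheaf.
\end{mthm}

For $0<s<1/3$, the last assertion is proved in \cite{JM} along the curve $\labs(E)=0$. The expectation that it holds in general is expressed in \cite[Section 7.3]{JM}.

The proof in \cite{JM} rests on the geometry of numerical walls, which are quartic curves in $\HH$ and sweep out quartic surfaces as $s$ varies. The singularities and curvature of these surfaces are used to show that walls meet the curve $\labs(E)=0$. Destabilizing objects are then followed along that curve, next along horizontal lines, and finally along general paths. The arguments are extended in \cite{JLMM} to a finiteness theorem for walls, again for $s\ge 1/3$. We need none of these steps. In particular, we neither use nor reprove the auxiliary results on the shape of walls in \cite[Main Theorems 1 and 2]{JM}.

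There are two other closely related comparisons. Pretti \cite{P} treats objects of rank zero on $\mathbb{P}^3$, using a weaker form of asymptotic stability in which each sub-object has its own threshold. Xu \cite{X} works in every dimension, with stability conditions induced from a projective embedding. He obtains a comparison along fixed rays, with a threshold depending only on the numerical class, by means of mass estimates and boundedness theorems for families of sheaves. Our constant, like the threshold in the definition of asymptotic stability, may depend on the object, and we use no boundedness theorem.

We work in the coordinates provided by Li's real reduction of the stability manifold \cite{Li}. For objects of a fixed class $v$, stability is decided by one linear form, which can be written as a cubic polynomial $W$. These cubics form an affine plane $\Pi_v$, in which walls are straight lines. Moreover, stability for $W$ can be tested in \emph{any} heart $\cohab$ with
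\[ W(\beta-\alpha)>0>W(\beta+\alpha). \]
This picture is due to Li, and Section~\ref{sec:cubics} contains a direct proof of the part that we need.

Our contribution is the way it is used in Section~\ref{sec:plane}. For each rational $y\ll0$, consider the lines in $\Pi_v$ on which $W(y)$ is constant. A Gieseker (semi)stable sheaf is (semi)stable far out along each of them, by the classical Bogomolov inequality and discreteness. We have no control over how far out one must go, and we need none. We fix one ray on which the sheaf is (semi)stable. Every cubic of interest lies on a second ray which starts on the first, and a single heart serves the whole of the second ray. The sheaf is (semi)stable both at the start of this ray and far along it, hence everywhere on it by linearity. Section~\ref{sec:proof} translates the result back to $\HH$.

Besides the construction of the hearts and the classical Bogomolov inequality, we quote two results: the existence and continuity of the stability conditions (Theorem~\ref{thm:BMS}) and, for part (2) only, the description of duals of tilt-semistable objects (Proposition~\ref{prop:BMT}). No result of \cite{JM} is used.

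\section{Background material and notation}

Let $\ell$ be the class of the ample generator $\ox(1)$ of $\Pic(X)$. We write $\ch_i(F)$ for the number $\ch_i(F)\cdot\ell^{3-i}\in\frac16\Z$. The slope of a sheaf is $\mu(F)=\ch_1(F)/\ch_0(F)$, or $+\infty$ if $F$ is torsion. If $F$ has rank $k>0$, then $\mu(F)\in\frac1k\Z$.

We regard real polynomials of degree at most $3$ as linear forms on Chern characters. For $u=(u_0,\dots,u_3)\in\R^4$ and $F\in\dbx$, set
\[ \Bigl\langle \sum_i f_i\frac{x^i}{i!},\,u\Bigr\rangle:=\sum_i f_iu_i,\qquad \pr fF:=\pr f{\ch(F)}. \]
The twisted Chern characters are then $\ch_i^\beta(F)=\pr{(x-\beta)^i/i!}F$. We will use the polynomials
\[ \rab:=\frac{(x-\beta)^2-\alpha^2}{2},\qquad
\tau_{\alpha,\beta,s}:=\frac{(x-\beta)^3}{6}-\Bigl(s+\frac16\Bigr)\alpha^2(x-\beta). \]
If $S$ is a torsion-free $\mu$-semistable sheaf, the Bogomolov inequality $2\ch_0(S)\ch_2(S)\le\ch_1(S)^2$ says that
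\begin{equation}\label{eq:bog}
\pr NS\le\ch_0(S)\,N(\mu(S))
\end{equation}
for every quadratic polynomial $N$ with positive leading coefficient.

\subsection{$\nu$-stability}

Let $\cT_\beta$ consist of the sheaves whose non-zero quotients all have $\mu>\beta$, and $\cF_\beta$ of those whose non-zero subsheaves all have $\mu\le\beta$. On the heart $\cB^\beta:=\langle\cF_\beta[1],\cT_\beta\rangle$ we have $\ch_1^\beta\ge0$, and the slope
\[ \nuab(F):=\pr\rab F/\ch_1^\beta(F) \]
admits Harder--Narasimhan filtrations \cite{BMT,BMS}. Here and below, a slope is $+\infty$ when its denominator vanishes. Our standing assumption on $X$ is that every $\nuab$-semistable object $F$ satisfies
\begin{equation}\label{eq:BMT}
\alpha^2\bigl(\ch_1(F)^2-2\ch_0(F)\ch_2(F)\bigr)+4\ch_2^\beta(F)^2-6\ch_1^\beta(F)\ch_3^\beta(F)\ge0.
\end{equation}
It enters only through Theorem~\ref{thm:BMS}.

\begin{proposition}[{\cite[Proposition 5.1.3]{BMT}; see also \cite[Section 3.2]{Piy}}]\label{prop:BMT}
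Let $S\in\cB^\beta$ be $\nuab$-semistable of finite slope. There is a distinguished triangle $\widetilde S[1]\to S^\vee\to T$ in which $T$ is a sheaf with finite support and $\widetilde S\in\cB^{-\beta}$ is $\nu_{\alpha,-\beta}$-semistable of slope $-\nuab(S)$.
\end{proposition}

\begin{definition}[{\cite[Section 5.2]{JM}}]\label{def:theta}
A path $\gamma(t)=(\alpha(t),\beta(t))$ in $\HH$ is an \emph{unbounded $\Theta^\pm$-curve} if $\beta(t)\to\pm\infty$ and, for each $u$ with $(u_0,u_1)\ne(0,0)$, we have $\pm\nu_{\gamma(t)}(u)<0$ for $t\gg0$.
\end{definition}

Since $\nuab(\ox(n))=(n-\beta-\alpha)(n-\beta+\alpha)/(2(n-\beta))$ for every integer $n\neq\beta$, we see that
\begin{equation}\label{eq:theta}
\beta+\alpha\to-\infty\ \text{ along a $\Theta^-$-curve},\qquad \beta-\alpha\to+\infty\ \text{ along a $\Theta^+$-curve}.
\end{equation}

\subsection{$\lambda$-stability}

Let $\cT_{\alpha,\beta}$ consist of the objects of $\cB^\beta$ whose non-zero quotients all have $\nuab>0$, and $\cF_{\alpha,\beta}$ of those whose non-zero sub-objects all have $\nuab\le0$. Set
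\[ \cohab:=\langle\cF_{\alpha,\beta}[1],\cT_{\alpha,\beta}\rangle,\qquad
\labs(F):=\pr{\tau_{\alpha,\beta,s}}F/\pr\rab F. \]
A non-zero object $E$ is \emph{$\labs$-(semi)stable} if it lies in $\cohab$ and $\labs(F)<(\le)\ \labs(E)$ for each proper non-zero sub-object $F$ in $\cohab$. We need the following larger family of stability conditions. As in \cite[Section 2]{JM}, the foundational results of \cite{BMT,BMS} are taken over our base field.

\begin{theorem}[{\cite[Theorem 8.2 and Proposition 8.10]{BMS}}]\label{thm:BMS}
Let $(\alpha,\beta)\in\HH$, and let $a,b\in\R$ satisfy $a>\alpha^2/6+|b|\alpha/2$. The heart $\cohab$ and the central charge
\[ Z^{a,b}_{\alpha,\beta}=-\ch_3^\beta+b\ch_2^\beta+a\ch_1^\beta+\sqrt{-1}\,\pr\rab{-} \]
define a Bridgeland stability condition, which depends continuously on $(\alpha,\beta,a,b)$.
\end{theorem}

For a slicing $\cP$ and an interval $I$, we denote by $\cP(I)$ the category of objects whose Harder--Narasimhan phases all lie in $I$; we abbreviate $\cP([0,1])$ to $\cP[0,1]$, and so on. Continuity implies that the slicings are close at nearby parameters. Here the distance between $\cP$ and $\cP'$ is the supremum over $F\ne0$ of $|\phi^\pm_\cP(F)-\phi^\pm_{\cP'}(F)|$, where $\phi^\pm$ are the largest and smallest phases \cite[Section 6]{B07}.

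\subsection{Gieseker stability}

Given a Chern character $v$ with $v_0\ne0$, put
\[ d_i:=\frac{x^i}{i!}-\frac{v_i}{v_0}\qquad(i=1,2,3). \]
These polynomials form a basis of the linear forms vanishing on $v$. Let $E$ be a sheaf of class $v$. Since $\Pic(X)=\Z$, the Riemann--Roch theorem gives
\[ \chi(F(n))-\frac{\ch_0(F)}{v_0}\chi(E(n))=\sum_{i=1}^3\pr{d_i}F\,e_i(n), \]
where $e_i$ is a fixed polynomial of degree $3-i$ with positive leading coefficient. So $E$ is Gieseker (semi)stable if and only if every proper non-zero subsheaf $F$ satisfies
\begin{equation}\label{eq:gies}
\bigl(\pr{d_1}F,\pr{d_2}F,\pr{d_3}F\bigr)<(\le)\ 0\quad\text{in the lexicographic order}.
\end{equation}
Note that \eqref{eq:gies} excludes torsion subsheaves.

\section{Cubics and stability}\label{sec:cubics}

From now on, a \emph{cubic} is a real polynomial of degree $3$ with leading coefficient $1/6$. For a cubic $W$, set
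\[ U(W):=\{(\alpha,\beta)\in\HH\mid W(\beta-\alpha)>0>W(\beta+\alpha)\}. \]
If this set is non-empty, then $W$ has three real roots $x_1<x_2<x_3$, and $U(W)$ is given by
\begin{equation}\label{eq:interlace}
x_1<\beta-\alpha<x_2<\beta+\alpha<x_3.
\end{equation}
In particular, $U(W)$ is connected.

\subsection{Changing the heart}

The next lemma is a special case of Li's real reduction \cite[Sections 2 and 7]{Li}. The proof given here is modelled on \cite[Lemma 6.4]{B07}.

\begin{lemma}\label{lem:heart}
For $(\alpha,\beta)\in U(W)$, the heart $\cohab$ and the central charge $-\pr W-+\sqrt{-1}\,\pr\rab-$ define a stability condition $\sigma^W_{\alpha,\beta}$. Its (semi)stable objects of phase $1/2$ do not depend on $(\alpha,\beta)\in U(W)$.
\end{lemma}

\begin{proof}
Write $W=\frac16(x-\beta)^3-\frac b2(x-\beta)^2-a(x-\beta)-c\rab$. The numbers $a,b,c$ depend continuously on $(\alpha,\beta)$, and
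\[ W(\beta\pm\alpha)=\mp\alpha\bigl(a-\alpha^2/6\pm b\alpha/2\bigr). \]
So $(\alpha,\beta)\in U(W)$ exactly when the inequality in Theorem~\ref{thm:BMS} holds. Our central charge is the composite of $Z^{a,b}_{\alpha,\beta}$ with the shear $\zeta\mapsto\zeta+c\operatorname{Im}\zeta$. Hence the $\sigma^W_{\alpha,\beta}$ form a continuous family of stability conditions on $U(W)$. Observe that $\pr W-$ is negative, zero or positive on a non-zero semistable object according as its phase lies in $[0,\frac12)$, equals $\frac12$ or lies in $(\frac12,1]$.

Since $U(W)$ is connected, it is enough to compare two slicings $\cP$ and $\cP'$ in this family at distance less than $1/4$. Let $E\in\cP(\frac12)$. There is a triangle $F\to E\to G$ with $F\in\cP'(\frac12,\frac34)$ and $G\in\cP'(\frac14,\frac12]$. Both $F$ and $G$ lie in the heart $\cP(0,1]$, so $F$ is a sub-object of $E$ there, and $\pr WF\le0$. This forces $F=0$, and then $\pr WE=0$ forces $E\in\cP'(\frac12)$. By symmetry, $\cP(\frac12)=\cP'(\frac12)$. The stable objects also agree, as they are the non-zero objects of this category which are not extensions of two non-zero objects of it.
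\end{proof}

\begin{definition}\label{def:W}
We call these objects \emph{$W$-(semi)stable}. Explicitly, $E\neq0$ is $W$-(semi)stable if $\pr WE=0$ and, for some (and hence every) $(\alpha,\beta)\in U(W)$, we have $E\in\cohab$ and $\pr WF<(\le)\ 0$ for each proper non-zero sub-object $F$ of $E$ in $\cohab$.
\end{definition}

\begin{lemma}\label{lem:convex}
Suppose that $U(W')\cap U(W'')\ne\emptyset$ and that $E$ is both $W'$- and $W''$-(semi)stable. Then $E$ is $W$-(semi)stable for every $W$ on the segment joining $W'$ to $W''$.
\end{lemma}

\begin{proof}
Fix $(\alpha,\beta)\in U(W')\cap U(W'')$. The condition $(\alpha,\beta)\in U(W)$ and the conditions on $W$ in Definition~\ref{def:W} are linear equations and inequalities in $W$.
\end{proof}

\subsection{Duals}

This subsection is only needed for part (2) of the Main Theorem. Set $W^\vee(x):=-W(-x)$. Then $\pr{W^\vee}{F^\vee}=-\pr WF$, and $(\alpha,\beta)\in U(W)$ if and only if $(\alpha,-\beta)\in U(W^\vee)$.

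\begin{lemma}\label{lem:dual}
An object $E$ is $W$-(semi)stable if and only if $E^\vee$ is $W^\vee$-(semi)stable.
\end{lemma}

\begin{proof}
We may assume that $U(W)$ is non-empty, and we are free to choose $(\alpha,\beta)$ in this open set. Let $\cP,\cP'$ be the slicings and $\cA,\cA'$ the hearts of $\sigma^W_{\alpha,\beta}$ and $\sigma^{W^\vee}_{\alpha,-\beta}$. We claim that
\begin{equation}\label{eq:dualheart}
\cA^\vee\subset\cP'[0,1]\quad\text{and}\quad(\cA')^\vee\subset\cP[0,1].
\end{equation}
By symmetry, it is enough to check the first inclusion on the following objects, which generate $\cA$ under extensions. Note that sheaves with finite support lie in $\cP'(1)$.
\begin{itemize}
\item \emph{Objects $S$ which are $\nuab$-semistable with $0<\nuab(S)<\infty$.} In Proposition~\ref{prop:BMT}, both $\widetilde S[1]$ and $T$ lie in $\cA'$.
\item \emph{Objects $S[1]$, where $S$ is $\nuab$-semistable with $\nuab(S)\le0$.} The dual is an extension of $T[-1]\in\cP'(0)$ by $\widetilde S$. If $\nuab(S)<0$, then $\widetilde S\in\cA'$. Otherwise $\widetilde S[1]$ lies in $\cA'$ and has real central charge, so $\widetilde S\in\cP'(0)$.
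\item \emph{Sheaves of dimension at most $1$, and objects $S[1]$ where $S$ is a $\mu$-semistable sheaf of slope $\beta$.} These generate the objects of $\cB^\beta$ with $\ch_1^\beta=0$. The cohomology sheaves of the dual lie in degrees $-1,0,1$. Here $\cH^{-1}$ is zero or $\mu$-semistable of slope $-\beta$, while $\dim\cH^0\le1$ and $\cH^1$ has finite support. Thus $\cH^{-1}[1]$ and $\cH^0$ lie in $\cT_{\alpha,-\beta}\subset\cA'$, and $\cH^1[-1]\in\cP'(0)$.
\end{itemize}

Now let $E\in\cP(\frac12)$. By \eqref{eq:dualheart}, there is a triangle $F\to E^\vee\to G$ with $F\in\cP'(\frac12,1]$ and $G\in\cP'[0,\frac12]$. Since $F\in\cA'$ and $G\in\langle\cA',\cA'[-1]\rangle$, we also get $F^\vee\in\cP[0,1]$ and $G^\vee\in\cP[0,2]$. The triangle $F^\vee[-1]\to G^\vee\to E$ then shows that $G^\vee\in\cP[0,\frac12]$. Therefore
\[ \pr{W^\vee}F=-\pr{W^\vee}G=\pr W{G^\vee}\le0. \]
As before, this forces $F=0$ and then $E^\vee\in\cP'(\frac12)$. By symmetry, duality exchanges $\cP(\frac12)$ and $\cP'(\frac12)$, and so it also exchanges their stable objects.
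\end{proof}

\section{Asymptotic stability in the plane of cubics}\label{sec:plane}

Throughout this section, $E$ is a Gieseker (semi)stable sheaf of rank $r>0$, with Chern character $v$ and slope $\mu=v_1/v_0$. The cubics vanishing on $v$ form the affine plane
\[ \Pi_v:=\{d_3+p\,d_2+q\,d_1\mid p,q\in\R\}. \]
For $y<\mu$, set
\[ N_y:=\tfrac12(x-y)(x-z(y)),\quad\text{where}\quad z(y):=\frac{2v_2-yv_1}{v_1-yv_0}. \]
The root $z(y)$ is chosen so that $\pr{N_y}v=0$. Hence $N_y\in d_2+\R d_1$, and $N_y$ is a direction in $\Pi_v$. Since $z(y)\to\mu$ as $y\to-\infty$, we can fix a rational number $y_0$ such that
\begin{equation}\label{eq:y0}
y<\mu-r-3\quad\text{and}\quad z(y)>\mu-1/r^2\qquad\text{for all }y\le y_0.
\end{equation}

\subsection{Asymptotics along rays}

Fix $y\le y_0$, and put $z:=z(y)$, $\beta:=y+1$ and $\alpha:=\sqrt{z-\beta}$. By \eqref{eq:y0} we have $\alpha>1$, and expanding $N_y$ gives
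\begin{equation}\label{eq:N}
N_y=\rab-\kappa\,(x-\beta),\quad\text{where}\quad\kappa:=(\alpha^2-1)/2>0.
\end{equation}
The first part of the next proof is a version of the usual large volume argument for the first tilt; compare \cite[Proposition 14.2]{B08} and \cite[Theorem 5.2]{JM}.

\begin{lemma}\label{lem:sub}
With this choice of $(\alpha,\beta)$, we have $E\in\cohab$, and every sub-object $F$ of $E$ in $\cohab$ satisfies $\pr{N_y}F\le0$. If equality holds, then $F$ is a subsheaf of $E$ with $\pr{d_1}F=\pr{d_2}F=0$.
\end{lemma}

\begin{proof}
Since $E$ is $\mu$-semistable and $\beta<\mu$, we have $E\in\cT_\beta$. We first prove the assertions about sub-objects for a sub-object $I$ of $E$ in $\cB^\beta$. The long exact sequence of cohomology sheaves shows that $I\in\cT_\beta$ and that the sheaf $\ker(I\to E)$ lies in $\cF_\beta$. In particular, $I$ is torsion-free. Let $I'\subset I$ be the part of its Harder--Narasimhan filtration with slopes at least $z$. The slopes of the remaining factors lie in the interval $(y,z)$, where $N_y<0$. By \eqref{eq:bog},
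\[ \pr{N_y}I\le\pr{N_y}{I'},\quad\text{with equality only if }I=I'. \]
If $I'=0$, there is nothing more to prove, so assume that $I'\neq0$. Let $k$ and $j\le r$ be the ranks of the kernel and image of $I'\to E$. If $k\ge1$, then
\[ \mu(I')\le\frac{k\beta+j\mu}{k+j}\le\mu-\frac{\mu-\beta}{r+1}<\mu-1<z, \]
which is impossible. So $I'$ is a subsheaf of $E$, and $\mu-1/r^2<\mu(I')\le\mu$. Both slopes are fractions with denominator at most $r$, so they are equal. Hence $\pr{d_1}{I'}=0$, and $\pr{N_y}{I'}=\pr{d_2}{I'}\le0$ by \eqref{eq:gies}. This proves the assertions for $I$.

It follows that every non-zero quotient $Q$ of $E$ in $\cB^\beta$ has $\pr{N_y}Q\ge0$, and so $\nuab(Q)\ge\kappa>0$ by \eqref{eq:N}. Thus $E\in\cT_{\alpha,\beta}\subset\cohab$.

Finally, let $F$ be a sub-object of $E$ in $\cohab$. Taking cohomology with respect to $\cB^\beta$, we find that $F\in\cB^\beta$ and that there is an exact sequence $0\to K\to F\to I\to0$ in $\cB^\beta$ with $K\in\cF_{\alpha,\beta}$ and $I\subset E$. If $K\ne0$, then $\nuab(K)\le0$, so $\ch_1^\beta(K)>0$ and $\pr\rab K\le0$. In that case $\pr{N_y}K<0$ by \eqref{eq:N}. The assertions for $F$ therefore follow from those for $I$.
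\end{proof}

Thus, far out in the direction $N_y$, only the subsheaves with $\pr{d_1}F=\pr{d_2}F=0$ matter. This is similar in spirit to Schmidt's comparison of $\nu$- and $\lambda$-stability near the curve $\nuab(v)=0$ in \cite[Theorem 6.1]{S}.

\begin{lemma}\label{lem:ray}
Let $y\le y_0$ be rational, and let $W\in\Pi_v$. Then $E$ is $(W+cN_y)$-(semi)stable for all $c\gg0$.
\end{lemma}

\begin{proof}
Take $(\alpha,\beta)$ as above. By \eqref{eq:N}, $N_y(\beta\mp\alpha)=\pm\kappa\alpha$. After adding a multiple of $N_y$ to $W$, we may therefore assume that $(\alpha,\beta)\in U(W+cN_y)$ for all $c\ge0$.

Let $E^+\subset E$ be the part of the Harder--Narasimhan filtration for $\sigma^W_{\alpha,\beta}$ with phases greater than $1/2$, and put $M:=\pr W{E^+}\ge0$. The form $\pr W-$ is non-positive on sub-objects of $E/E^+$ and non-negative on quotients of $E^+$. So every sub-object $F$ of $E$ in $\cohab$ satisfies
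\[ \pr WF\le\pr W{F\cap E^+}\le M. \]
As $N_y$ has rational coefficients, there is an integer $n>0$ such that $\pr{N_y}F\in\frac1n\Z$ for all $F$.

Let $c>nM$, and let $F$ be a proper non-zero sub-object of $E$. If $\pr{N_y}F<0$, then $\pr{W+cN_y}F\le M-c/n<0$. Otherwise, by Lemma~\ref{lem:sub}, $F$ is a proper subsheaf of $E$ with $\pr{d_1}F=\pr{d_2}F=0$. Then $\pr{W+cN_y}F=\pr{d_3}F<(\le)\ 0$ by \eqref{eq:gies}.
\end{proof}

\subsection{Interpolating between rays}

We now come to the main step.

\begin{proposition}\label{prop:main}
There is a $y_1<y_0$ with the following property. If $W\in\Pi_v$ satisfies $W(y_0)\le-1$ and $W(y)>0$ for some $y<y_1$, then $E$ is $W$-(semi)stable.
\end{proposition}

\begin{proof}
Since $d_1(y_0)\ne0$, there is a $W_0\in\Pi_v$ with $W_0(y_0)=-1$. Adding a multiple of $N_{y_0}$ does not change this value. So by Lemma~\ref{lem:ray}, we may assume that
\begin{equation}\label{eq:base}
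E\text{ is }(W_0+cN_{y_0})\text{-(semi)stable for all }c\ge0.
\end{equation}
Choose $y_1<y_0$ such that $W_0$ is negative on $(-\infty,y_1)$.

Let $W$ and $y$ be as in the statement; we may take $y$ to be rational. By \eqref{eq:y0}, both $z(y)$ and $z(y_0)$ exceed $y_0$, so
\[ N_{y_0}(y)>0=N_y(y)\quad\text{and}\quad N_y(y_0)<0=N_{y_0}(y_0). \]
In particular, $N_{y_0}$ and $N_y$ are independent directions in $\Pi_v$, and we can write
\[ W=W_0+c_0N_{y_0}+c_1N_y. \]
Evaluating at $y$ gives $c_0>0$, and evaluating at $y_0$ gives $c_1\ge0$.

Consider the ray $V_c:=W_0+c_0N_{y_0}+cN_y$, for $c\ge0$. Along it we have $V_c(y)=W(y)>0$ and $V_c(y_0)\le-1$. So the point of $\HH$ given by $\beta-\alpha=y$ and $\beta+\alpha=y_0$ lies in every $U(V_c)$. Now $E$ is $V_0$-(semi)stable by \eqref{eq:base}, and it is $V_c$-(semi)stable for $c\gg0$ by Lemma~\ref{lem:ray}. By Lemma~\ref{lem:convex}, it is (semi)stable for $V_{c_1}=W$.
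\end{proof}

\section{Asymptotic \texorpdfstring{$\labs$}{lambda}-stability}\label{sec:proof}

Let $E\in\dbx$ be any object whose Chern character $v$ has $v_0\ne0$. Put $\mu=v_1/v_0$, and define $\Pi_v$ as above. We say that a statement holds \emph{far to the left} if there is a $C$ such that it holds for all $(\alpha,\beta)\in\HH$ with $\beta+\alpha<-C$ and all $s>0$. Limits as $\beta+\alpha\to-\infty$ are meant in the same uniform sense. For example,
\[ \pr\rab v/v_0=\tfrac12(\mu-\beta-\alpha)(\mu-\beta+\alpha)+v_2/v_0-\mu^2/2\longrightarrow+\infty, \]
so $\pr\rab v\ne0$ far to the left.

Whenever $\pr\rab v\ne0$, we define
\[ W^v_{\alpha,\beta,s}:=\tau_{\alpha,\beta,s}-\labs(E)\,\rab\in\Pi_v. \]
This cubic takes the values $\pm s\alpha^3$ at $\beta\mp\alpha$, so $(\alpha,\beta)\in U(W^v_{\alpha,\beta,s})$. The slope function of the corresponding stability condition in Lemma~\ref{lem:heart} is $\labs(-)-\labs(E)$. Hence
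\begin{equation}\label{eq:translate}
E\text{ is $\labs$-(semi)stable}\iff E\text{ is $W^v_{\alpha,\beta,s}$-(semi)stable}.
\end{equation}

\subsection{Asymptotics to the left}

\begin{lemma}\label{lem:limit}
Write $W=W^v_{\alpha,\beta,s}=d_3+p\,d_2+q\,d_1$. As $\beta+\alpha\to-\infty$, we have $p\to+\infty$ and $q/p\to+\infty$, and $W(y)\to-\infty$ for each fixed $y<\mu$.
\end{lemma}

\begin{proof}
By \eqref{eq:interlace}, the two smaller roots $x_1,x_2$ of $W$ tend to $-\infty$. So the polynomial $h:=(1-x/x_1)(1-x/x_2)$ tends to $1$ coefficientwise. We have $W=\frac16x_1x_2\,(x-x_3)h$, and $\pr Wv=0$ gives $x_3=\pr{xh}v/\pr hv\to\mu$. The limit of $W(y)$ follows. So do the other two limits, because
\[ 3p=-(x_1+x_2+x_3)\sim|x_1|+|x_2|\quad\text{and}\quad 6q=x_1x_2+x_3(x_1+x_2)\sim|x_1||x_2|.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:forward}
If $E$ is a Gieseker (semi)stable sheaf, then $E$ is $\labs$-(semi)stable far to the left.
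\end{lemma}

\begin{proof}
Let $y_0,y_1$ be as in Proposition~\ref{prop:main}, and let $W=W^v_{\alpha,\beta,s}$. Far to the left we have $W(y_0)\le-1$ by Lemma~\ref{lem:limit}, and also $\beta-\alpha<y_1$. Since $W(\beta-\alpha)=s\alpha^3>0$, Proposition~\ref{prop:main} and \eqref{eq:translate} apply.
\end{proof}

The converse only involves fixed objects, and the argument is the usual one; compare \cite[Section 7]{JM} and \cite[Section 4]{P}. The use of a surjection from a sum of line bundles also appears in \cite{X}.

\begin{lemma}\label{lem:converse}
If $E$ is not a Gieseker (semi)stable sheaf, then, far to the left, $E$ is not $\labs$-(semi)stable.
\end{lemma}

\begin{proof}
We first show that any fixed sheaf $S$ lies in $\cohab$ far to the left. Choose an exact sequence $0\to K\to\ox(-m)^{\oplus k}\to S\to0$. For $\beta\ll0$ its terms lie in $\cT_\beta$, so it is exact in $\cB^\beta$. By Lemma~\ref{lem:forward}, the line bundle $\ox(-m)$ lies in $\cohab\cap\cB^\beta=\cT_{\alpha,\beta}$ far to the left. As $\cT_{\alpha,\beta}$ is closed under direct sums and quotients, it contains $S$.

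In particular, far to the left all the cohomology sheaves of $E$ lie in $\cohab$, and so they are also the cohomology objects of $E$ with respect to $\cohab$. If $E$ is not a sheaf, it follows that $E\notin\cohab$.

If $E$ is a sheaf, it has a proper non-zero subsheaf $F$ violating \eqref{eq:gies}. Far to the left, the sequence $0\to F\to E\to E/F\to0$ is exact in $\cohab$. By Lemma~\ref{lem:limit}, far to the left the number
\[ \pr{W^v_{\alpha,\beta,s}}F=q\pr{d_1}F+p\pr{d_2}F+\pr{d_3}F \]
has the sign of the first non-zero $\pr{d_i}F$, and it vanishes if there is none. We conclude by \eqref{eq:translate}.
\end{proof}

\subsection{Proof of the Main Theorem}

Part (1) is the combination of Lemmas~\ref{lem:forward} and~\ref{lem:converse}.

For part (2), let $v^\vee:=\ch(E^\vee)=(v_0,-v_1,v_2,-v_3)$. If $\beta-\alpha$ is large, then $(\alpha,-\beta)$ is far to the left, and $\pr\rab v=\pr{\rho_{\alpha,-\beta}}{v^\vee}\ne0$. Substituting $-x$ for $x$ gives
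\[ (W^v_{\alpha,\beta,s})^\vee=W^{v^\vee}_{\alpha,-\beta,s}. \]
By \eqref{eq:translate} and Lemma~\ref{lem:dual}, $E$ is $\labs$-(semi)stable if and only if $E^\vee$ is $\lambda_{\alpha,-\beta,s}$-(semi)stable. Now apply part (1) to $E^\vee$.

The statement about unbounded $\Theta^\pm$-curves follows from (1), (2) and \eqref{eq:theta}. \qed

\end{document}
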